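\documentclass[a4paper,10pt]{article}

\title{Brouwer theory without injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\inte}{Int}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\theoremstyle{definition}
\newtheorem{obs}[teo]{Remark}
\newtheorem{ex}{Example}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of Brouwer, all the orbits of a fixed point free, orientation preserving homeomorphism of the plane go to infinity. We extend this theorem to all proper continuous maps of positive degree: if such a map has no fixed point, then every point has a backward orbit which goes to infinity. No injectivity, openness or smoothness is assumed. In particular, a compact totally invariant set forces a fixed point. We also give a positive answer to Ulam's Problem 110 in the Scottish Book for continuous maps of surfaces, and we prove a Cartwright--Littlewood theorem for maps which may fold.
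\end{abstract}

\section{Introduction}

Brouwer \cite{brouwer} showed that an orientation preserving homeomorphism of the plane without fixed points has no recurrence at all: each of its orbits tends to infinity. Much of the theory of surface homeomorphisms grew out of this fact, often by way of Franks' lemma on chains of free disks \cite{franks}. For instance, the proofs of Handel's fixed point theorem \cite{handel} by Le Calvez \cite{lecalvez} and Xavier \cite{xavier} cut the surface into free bricks and exploit the absence of closed chains of bricks.

At first sight, nothing of this survives for non-injective maps. A continuous map may agree with a translation outside two small disks, and have a periodic orbit but no fixed point (Example \ref{plug}). The known non-invertible results assume that the map preserves orientation locally. Fokkink, Mayer, Oversteegen and Tymchatyn \cite{fmot} found a fixed point in every invariant non-separating continuum of a positively oriented map. Iglesias, Portela, Rovella and Xavier \cite{iprx} found periodic points for coverings of the annulus of degree greater than one with a compact totally invariant set. Garc\'ia-Sassi \cite{garcia} deduced that a degree $2$ branched covering of the plane with a compact totally invariant set has a fixed point, provided that this set does not separate the critical point from its image. He asked what happens in higher degree, and whether any invariant compact set is enough.

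We show that no local hypothesis is needed, once the theorem is stated in terms of the past. Throughout the paper, {\it map} means continuous map. A proper map of $\R^2$ extends to $S^2=\R^2\cup\{\infty\}$, and its {\it degree} is that of the extension. A {\it backward orbit} of $z$ is a sequence $(x_n)_{n\geq 0}$ with $x_0=z$ and $f(x_{n+1})=x_n$. A set $S$ is {\it backward invariant} if $f^{-1}(S)\subset S$, and {\it totally invariant} if $f^{-1}(S)=S$. Brick decompositions are recalled in Section \ref{prelim}.

We will prove

\begin{teo}\label{main}
Let $f:\R^2\to\R^2$ be a proper map of positive degree without fixed points. Then every point has a backward orbit $(x_n)_{n\geq0}$ which tends to infinity.

More precisely, given any free brick decomposition, the backward orbit can be chosen so that $x_n\in b_n$ for a sequence of pairwise different bricks $b_n$.
\end{teo}

For a homeomorphism, this is the statement of Brouwer quoted above. There is a companion result on the sphere, which counts fixed points.

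\begin{teo}\label{sphere}
Let $f:S^2\to S^2$ be a map of degree $d\geq1$. Let $S$ be a non-empty backward invariant set whose closure $K$ contains no fixed point. Then $f$ has $d+1$ fixed points, no two of which are Nielsen equivalent in $S^2\setminus K$.
\end{teo}

We single out three consequences.

\begin{cor}\label{compact}
A proper map of the plane of degree $d\geq 1$ with a non-empty compact backward invariant set $K$ has a fixed point. If there is none in $K$, then there are at least $d$.
\end{cor}

This contains the theorem of \cite{garcia} on totally invariant sets, in every degree and with no separation hypothesis. On the other hand, a forward invariant compact set is not enough, even for branched coverings of degree $2$ (Example \ref{branched}).

\begin{cor}\label{ulam}
Let $M$ be a surface, with a distance $\rho$ defining its topology. There exists $\kappa>0$ such that every map $f:M\to M$ satisfying
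$$\rho(f^n(x),x)<\kappa\quad\text{for all } x\in M \text{ and } n\geq1$$
has a fixed point. In the Euclidean plane, if $|f^n(x)-x|\leq\eps$ for all $x$ and $n$, then every closed disk of radius $2\eps$ contains a fixed point.
\end{cor}

The existence of such a constant $\kappa$ for every manifold is Ulam's Problem 110 in the Scottish Book \cite{scottish}. There are counterexamples from dimension $3$ on \cite{kr,kkmr}. For orientation preserving homeomorphisms of the plane, the answer follows from Brouwer's theorem. An early addendum to the problem records a positive answer in dimension $2$ without proof; we know of no published proof for non-injective maps.

\begin{cor}\label{cl}
Let $f:S^2\to S^2$ be a map of degree $d\geq1$, and let $K$ be a backward invariant continuum. Then either $K$ contains a fixed point, or at least $d+1$ components of $S^2\setminus K$ do. In particular, a proper map of the plane of positive degree has a fixed point in every backward invariant non-separating continuum.
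\end{cor}

For homeomorphisms, the last assertion is the theorem of Cartwright and Littlewood \cite{cl}. In comparison with \cite{fmot}, arbitrary folds are allowed, and the continuum is backward rather than forward invariant. So the corollary does not settle the plane fixed point problem. Nor do we obtain a non-injective version of Handel's theorem itself.

The proofs are short. Instead of closed chains of bricks we use {\it weak repellers}: finite families in which each brick contains a point whose whole preimage lies inside the family. A perturbation supported in free disks, as in Franks' lemma, turns the complement of a weak repeller into a planar surface which is mapped into itself. On this surface, a theorem of Jiang and Kelly says that no Nielsen class has index greater than $1$. Since the total index is $d+1$, there are at least $d+1$ classes.

\section{Preliminaries}\label{prelim}

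\subsection{Brick decompositions}

A {\it brick} is a closed topological disk with piecewise smooth boundary. A {\it brick decomposition} of $\R^2$ or $S^2$ is a locally finite covering $B$ by bricks with pairwise disjoint interiors. Unlike \cite{lecalvez,xavier}, we impose no condition on the way bricks meet. For $X\subset B$, we write $|X|$ for the union of the bricks in $X$.

\begin{obs}\label{interior}
By local finiteness, the bricks containing a point $x$ cover a neighbourhood of $x$. So, if $x\notin\inte|X|$, then $x$ belongs to a brick of $B\setminus X$.
\end{obs}

A set $A$ is {\it free} for $f$ if $f(A)\cap A=\emptyset$, and a decomposition is {\it free} if all its bricks are. A fixed point free map of $\R^2$ always has a free decomposition: it suffices to cut each unit square of the integer grid into small enough equal squares.

\subsection{Nielsen theory background}

Let $f:S^2\to S^2$ be a map and $V\subset S^2$ an open set, not necessarily invariant. Two fixed points $p,q\in V$ are {\it Nielsen equivalent in $V$} if they are joined by a path $\gamma$ such that $\gamma$ and $f\circ\gamma$ lie in $V$ and are homotopic in $V$ with fixed endpoints. This is an equivalence relation, and equivalent points remain so when $V$ is enlarged.

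\begin{obs}\label{equiv}
Suppose that $A$ is path connected and that $A\cup f(A)$ lies in a simply connected subset of $V$. Then any two fixed points in $A$ are equivalent in $V$. In particular, every fixed point $p\in V$ has a neighbourhood whose fixed points are all equivalent to $p$ in $V$.
\end{obs}

For a map $g:P\to P$ of a compact connected polyhedron, the same relation, with paths and homotopies in $P$, divides $\fix(g)$ into finitely many {\it Nielsen classes}. Each class has an integer {\it index}, which only depends on $g$ near the class. The sum of the indices is the Lefschetz number of $g$; for a map of $S^2$ of degree $d$, it equals $d+1$. We refer to \cite{lectures} for these facts.

\subsection{Previous results}

The only non-elementary result that we use is the following. It holds for all continuous maps.

\begin{teo}[Jiang \cite{jiang}, Kelly \cite{kelly}]\label{jk}
Let $P$ be a compact connected surface with non-empty boundary, and let $g:P\to P$ be a map. Then every Nielsen class of $g$ has index at most $1$.
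\end{teo}

Since the classes of non-zero index and their indices are invariants of homotopy type, this is the same as the corresponding statement for maps of finite graphs, proved in \cite{jiang}; see also \cite{jwz}. When $\chi(P)\geq0$, the graph may be taken to be a point or a circle, and the statement is elementary.

\section{Weak repellers}

\subsection{Franks' lemma for continuous maps}

\begin{lema}\label{disks}
Let $f:S^2\to S^2$ be a map of degree $d\geq1$. Let $D_1,\dots,D_m$, $m\geq1$, be pairwise disjoint free closed disks, and let $z_i\in\inte(D_i)$. Suppose that
$$f^{-1}(\{z_1,\dots,z_m\})\subset\bigcup_i\inte(D_i).$$
Then $f$ has $d+1$ fixed points, no two of which are Nielsen equivalent in $V=S^2\setminus\bigcup_iD_i$.
\end{lema}

\begin{proof}
Identify each $D_i$ with the closed unit disk so that $z_i$ is the centre, and write $D_i(t)$ for the concentric closed disk of radius $t$. Let $Z=\{z_1,\dots,z_m\}$. As $f^{-1}(Z)$ is compact, there exists $r\in(0,1)$ such that
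$$Q=S^2\setminus\bigcup_i\inte(D_i(r))$$
is disjoint from $f^{-1}(Z)$. Then $f(Q)$ is a compact set disjoint from $Z$. So, there exists $s\in(0,1)$ such that $f(Q)$ is contained in
$$P=S^2\setminus\bigcup_i\inte(D_i(s)).$$
This is a compact connected surface with non-empty boundary.

Take a homeomorphism $h$ of $S^2$ which is the identity on $V$, preserves each $D_i$, and sends $D_i(s)$ onto $D_i(r)$. Set $g=f\circ h$. Since $h(P)=Q$, we have $g(P)\subset P$.

The set $g(D_i)=f(D_i)$ is disjoint from $D_i$. So, all the fixed points of $f$ and of $g$ lie in the open set $V\subset P$, where the two maps agree. It follows that the indices of the Nielsen classes of $g|_P$ add up to the total index of $f$, which is $d+1$. By Theorem \ref{jk}, there are at least $d+1$ non-empty classes. Choose $d+1$ of them, and a point in each.

If two of these points were equivalent for $f$ in $V$, by means of a path $\gamma$, then $g\circ\gamma=f\circ\gamma$ would be homotopic to $\gamma$ in $P$. They would then belong to the same class of $g|_P$.
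\end{proof}

\subsection{From bricks to disks}

Let $f:S^2\to S^2$ be a map, and let $X$ be a finite non-empty family of bricks with pairwise disjoint interiors. In \cite{lecalvez,xavier}, a repeller is a family satisfying $f^{-1}(|X|)\subset\inte|X|$. We ask for much less. We say that $X$ is a {\it weak repeller} if
$$\text{every } b\in X \text{ contains a point } w \text{ such that } f^{-1}(w)\subset\inte|X|.$$

\begin{prop}\label{weak}
Let $f:S^2\to S^2$ be a map of degree $d\geq1$, and let $X$ be a weak repeller made of free bricks. Then $f$ has $d+1$ fixed points, no two of which are Nielsen equivalent in $S^2\setminus|X|$.
\end{prop}

\begin{proof}
The preimage of a point may be large, so we first perturb $f$ to move the relevant preimages off the boundaries of the bricks.

Write $X=\{b_1,\dots,b_m\}$ and $\Sigma=\bigcup_i\partial b_i$. The set
$$W=S^2\setminus f(S^2\setminus\inte|X|)$$
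is open and meets every $b_i$. So, we can choose closed disks $E_i\subset W\cap\inte(b_i)$, and smaller closed disks $E_i'\subset\inte(E_i)$. Then $C=f^{-1}(\bigcup_iE_i)$ is a compact subset of $\inte|X|$.

By smooth approximation, there are maps $f':S^2\to S^2$ arbitrarily close to $f$, which are smooth near $C$ and equal to $f$ outside $\inte|X|$. We take $f'$ so close to $f$ that:
\begin{enumerate}
\item $f'$ has degree $d$;
\item every $b_i$ is free for $f'$, so that $\fix(f')=\fix(f)$;
\item $f'^{-1}(E_i')\subset C$ for all $i$.
\end{enumerate}
As $\Sigma$ is a finite union of smooth arcs, $f'(\Sigma\cap C)$ has zero area. Choose $z_i\in E_i'$ outside this set, and let $Z=\{z_1,\dots,z_m\}$. Then
$$f'^{-1}(Z)\subset C\setminus\Sigma\subset\bigcup_i\inte(b_i).$$
For each $i$, the compact set $\{z_i\}\cup(f'^{-1}(Z)\cap b_i)$ lies in $\inte(b_i)$, and so in the interior of a closed disk $D_i\subset\inte(b_i)$.

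Lemma \ref{disks} applies to $f'$ and these disks. The fixed points it provides are fixed by $f$. They are pairwise non-equivalent for $f$ in $S^2\setminus|X|$, because this set is disjoint from the disks $D_i$, and $f'=f$ on it.
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a free brick decomposition $B$ of $\R^2$. The extension of $f$ to $S^2$ has $\infty$ as its only fixed point. By Proposition \ref{weak}, no finite subset of $B$ is a weak repeller. Together with Remark \ref{interior}, this gives:

\medskip
\noindent $(*)$ every finite non-empty $X\subset B$ contains a brick $b$ such that each point of $b$ has a preimage in some brick of $B\setminus X$.
\medskip

We say that a total order on $B$ is {\it good at $b$} if each point of $b$ has a preimage in a brick strictly smaller than $b$. We will construct an order which is good at every brick.

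Let $X\subset B$ be finite. Apply $(*)$ to $X$ to obtain a brick $c_1$, then to $X\setminus\{c_1\}$ to obtain $c_2$, and so on, until $X=\{c_1,\dots,c_m\}$. Put the bricks of $B\setminus X$ first, in any order, followed by $c_1<\dots<c_m$. This order is good at every brick of $X$.

Now exhaust the countable set $B$ by an increasing sequence of finite sets, and consider the corresponding orders. After a diagonal extraction, the comparison of any two given bricks is eventually constant, and this defines a total order on $B$. As $f$ is proper, only finitely many bricks meet $f^{-1}(b)$, and being good at $b$ only depends on how $b$ compares with them. So, the limit order is good at every brick.

Given $x_0\in\R^2$, choose a brick $b_0$ containing it. By induction, we obtain points $x_n$ and bricks $b_n$ such that
$$x_n\in b_n,\qquad f(x_{n+1})=x_n,\qquad b_{n+1}<b_n.$$
The bricks $b_n$ are pairwise different. A compact set meets finitely many bricks, so $x_n\to\infty$.
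\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
Let $N_\eps$ be the closed $\eps$-neighbourhood of $K$ for the round metric. If $\eps$ is small enough, then $f$ moves every point of $N_\eps$ by more than $\eps$. Take a brick decomposition of $S^2$ by triangles of diameter less than $\eps$, and let $X$ be the family of those which meet $S$. These bricks lie in $N_\eps$, so they are free.

By Remark \ref{interior}, $S\subset\inte|X|$. Every brick of $X$ contains a point $w\in S$, and
$$f^{-1}(w)\subset S\subset\inte|X|.$$
So, $X$ is a weak repeller. Proposition \ref{weak} gives fixed points $p_0^\eps,\dots,p_d^\eps$, pairwise non-equivalent in $S^2\setminus N_\eps$. Along some sequence $\eps\to0$, they converge to fixed points $p_0,\dots,p_d$, which lie outside $K$.

Suppose that $p_i$ and $p_j$ are equivalent in $S^2\setminus K$ for some $i\neq j$; this includes the case $p_i=p_j$. The image of a homotopy is compact, so they are equivalent in $V=S^2\setminus N_{\eps_0}$ for some $\eps_0>0$. By Remark \ref{equiv}, $p_i^\eps$ and $p_j^\eps$ are also equivalent in $V$ when $\eps<\eps_0$ is a small enough term of our sequence. This is impossible, since $V\subset S^2\setminus N_\eps$.
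\end{proof}

\section{Applications}

\subsection{Backward invariant compact sets}

Corollary \ref{compact} is Theorem \ref{sphere} applied to the extension of $f$ to the sphere: at most one of the $d+1$ fixed points is $\infty$.

\begin{proof}[Proof of Corollary \ref{cl}]
Suppose that $K$ contains no fixed point. As $K$ is a continuum, every component $U$ of $S^2\setminus K$ is simply connected. As $K$ is backward invariant, $f$ maps $S^2\setminus K$ into itself, and so $f(U)\subset U$ whenever $U$ contains a fixed point. By Remark \ref{equiv}, any two fixed points in $U$ are equivalent in $S^2\setminus K$. So, the $d+1$ points given by Theorem \ref{sphere} lie in different components.
\end{proof}

\begin{obs}
If a proper map of the plane has negative degree, these results apply to its square. So, a non-empty compact backward invariant set forces a point of period at most $2$, and a backward invariant non-separating continuum contains such a point.
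\end{obs}

\subsection{Ulam's problem}

We need a local form of Corollary \ref{compact}. Let $\Delta_r$ be the closed disk of radius $r$ centred at $0$.

\begin{lema}\label{local}
Let $r>2$, and let $f:\Delta_r\to\R^2$ be a map such that $|f(x)-x|\leq1$ on $\partial\Delta_r$. If there is a non-empty set $S\subset\Delta_1$ with $f^{-1}(S)\subset S$, then $f$ has a fixed point.
\end{lema}

\begin{proof}
The loop $f|_{\partial\Delta_r}$ lies in the open disk $U=S^2\setminus\Delta_1$. So, we can extend $f$ to the closed disk $A=S^2\setminus\inte(\Delta_r)$ in such a way that $f(A)\subset U$. The extension creates no new preimages of points of $\Delta_1$. Hence $S$ is still backward invariant, and the degree of the extension is the winding number of $f|_{\partial\Delta_r}$ around $0$. The linear homotopy to the identity shows that this number is $1$.

Suppose that all the fixed points of the extension lie outside $\Delta_r$. As $A\cup f(A)\subset U$, they are all equivalent in $S^2\setminus\overline S$, by Remark \ref{equiv}. This contradicts Theorem \ref{sphere}.
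\end{proof}

\begin{proof}[Proof of Corollary \ref{ulam}]
Identify an open subset of $M$ with $\R^2$. By compactness of $\Delta_3$, there exists $\kappa>0$ such that
$$x\in\Delta_3,\ \rho(x,y)<\kappa\quad\Longrightarrow\quad y\in\R^2,\ |x-y|\leq1.$$
Let $f$ be as in the statement. Then $f$ maps $\Delta_3$ into $\R^2$, and $|f(x)-x|\leq1$ there. Every point $x$ of the backward invariant set $S=\bigcup_{n\geq0}f^{-n}(0)$ satisfies $\rho(0,x)<\kappa$, so $S\subset\Delta_1$. Lemma \ref{local} gives a fixed point.

For the assertion in the plane, we may suppose that $\eps=1$ and that the disk is $\Delta_2$. The same set $S$ lies in $\Delta_1$. So, $\Delta_r$ contains a fixed point for every $r>2$, and by compactness so does $\Delta_2$.
\end{proof}

\subsection{Rate of escape}

The second part of Theorem \ref{main} gives quantitative information.

\begin{prop}\label{rate}
Let $f:\R^2\to\R^2$ be a proper map of positive degree such that $|f(x)-x|\geq\delta>0$ for all $x$. Then every point has a backward orbit such that, for all $n$,
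$$\max_{k\leq n}|x_k-x_0|\geq\delta\Big(\frac{\sqrt n}{4}-1\Big).$$
\end{prop}

\begin{proof}
The squares of a grid of side $\delta/2$ form a free decomposition. Take the backward orbit given by Theorem \ref{main}, and let $R=\max_{k\leq n}|x_k-x_0|$. The disk of radius $R+\delta$ centred at $x_0$ contains $n+1$ different squares. So, $(n+1)\delta^2/4\leq\pi(R+\delta)^2$.
\end{proof}

\begin{cor}
Let $F:\R^2\to\R^2$ be a lift of a map of the torus $\R^2/\Z^2$ which is homotopic to the identity. If $\sup_x|F^n(x)-x|=o(\sqrt n)$, then $F$ has a fixed point.
\end{cor}

\begin{proof}
The map $F-\mathrm{Id}$ is periodic. So, $F$ is proper of degree $1$, and if it has no fixed point, then Proposition \ref{rate} applies.
\end{proof}

On the annulus the escape is linear, and we obtain a non-injective counterpart of Franks' results on the realization of rational rotation numbers \cite{recurrence}. Let $T(x,y)=(x+1,y)$, and let $\pi_1$ be the projection onto the first coordinate.

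\begin{prop}
Let $f$ be a proper map of $(\R/\Z)\times\R$ which is homotopic to the identity and fixes both ends, and let $F$ be a lift of $f$. Let $K$ be a compact backward invariant set for $f$, and let $z$ be a lift of a point of $K$. Suppose that every backward orbit $(x_n)$ of $z$ under $F$ satisfies
$$\lim_{n\to\infty}\frac{\pi_1(x_0)-\pi_1(x_n)}{n}=\frac pq,$$
where $p\in\Z$ and $q\geq1$. Then $F^q(x)=T^p(x)$ for some $x\in\R^2$.
\end{prop}

\begin{proof}
The map $G=T^{-p}\circ F^q$ commutes with $T$. Its second coordinate tends to $\pm\infty$ uniformly as $y\to\pm\infty$, and $G-\mathrm{Id}$ is bounded on every horizontal strip. So, the linear homotopy from $G$ to the identity is proper, and $G$ has degree $1$.

Suppose that $G$ has no fixed point. Then it has a $T$-invariant free decomposition into squares. Let $(y_n)$ be the backward orbit of $z$ under $G$ given by Theorem \ref{main}. The points $T^{-pn}(y_n)$ are the terms $x_{qn}$ of a backward orbit under $F$, so $\pi_1(y_n)=o(n)$. Moreover, the points $y_n$ project into $K$, and so lie in a horizontal strip of bounded height. Up to powers of $T$, only finitely many bricks meet this strip. So, only $o(n)$ bricks meet $\{y_0,\dots,y_n\}$, whereas Theorem \ref{main} provides $n+1$.
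\end{proof}

\section{Examples}

We finish by showing that the hypotheses of Corollary \ref{compact} cannot be relaxed in the obvious ways. We identify $\R^2$ with $\C$.

\begin{ex}\label{plug}
{\it Forward invariance is not enough in degree $1$.} Let $\lambda(z)=\max(0,1-|z|)$, and
$$f(z)=z+1+(3i-1)\lambda(z)+(-3i-1)\lambda(z-3i).$$
This map is a translation outside two disjoint disks, and it exchanges $0$ and $3i$. The vector $f(z)-z$ is always a convex combination of $1$ and $3i$, or of $1$ and $-3i$. So, $f$ has no fixed point.
\end{ex}

\begin{ex}\label{branched}
{\it Forward invariance is not enough for branched coverings.} Let $g(z)=z^2+1$ and $h(u,v)=(u+v^2,v)$. Define $f=g$ on $\{x\leq0\}$ and $f=h\circ g$ on $\{x\geq0\}$; that is,
$$f(x,y)=\big(x^2-y^2+1+4y^2\max(x,0)^2,\ 2xy\big).$$
The map $g$ sends each closed quadrant homeomorphically onto the upper or the lower half-plane. The homeomorphism $h$ preserves these half-planes and fixes the real axis pointwise. So, $f=g\circ k$ for an orientation preserving homeomorphism $k$ which preserves each quadrant, and $f$ is a branched covering of degree $2$.

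A fixed point must satisfy $y=0$ or $x=1/2$. In the first case we would have $x^2+1=x$, and in the second case $5/4=1/2$. So, $f$ has no fixed point. However, it exchanges the two points $(-1\pm i\sqrt7)/2$. This answers the question of \cite{garcia} in the negative for forward invariant compact sets.
\end{ex}

\begin{ex}
{\it The hypothesis on the degree cannot be dropped.} The homeomorphism $(x,y)\mapsto(x+1-y^2,-y)$ has degree $-1$ and no fixed point, and $\{(0,1),(0,-1)\}$ is totally invariant. The proper map $z\mapsto|z|+1$ has degree $0$ and no fixed point, and $\{0\}$ is backward invariant.
\end{ex}

\end{document}
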